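\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cY}[2]{\left[\,\overline{Y}_{#1}(#2)\right]}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\aut}{aut}

\title[Pl\"ucker formulas using coordinate subspaces]
{Pl\"ucker formulas using coordinate subspaces of binary forms}
\author{Claude}
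\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feh\'er and Juh\'asz proved that the generalized Pl\"ucker numbers of a generic
hypersurface are polynomials in its degree, and found the degree bound and the top
coefficients of these polynomials. We give a short proof without induction. Starting
from the relation between the two torus fixed points of the projective line, we write
the equivariant class of a coincident root stratum as a positive combination of classes
of coordinate subspaces. The theorem can be read off from this formula. The recursion
of Feh\'er and Juh\'asz, and Juh\'asz's description of all the leading terms, follow
in a paragraph each.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A generic plane curve of degree $d$ has $3d(d-2)$ flexes and
$\frac12d(d-2)(d-3)(d+3)$ bitangents. Feh\'er and Juh\'asz \cite{FJ} showed that the
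dependence on $d$ remains polynomial for lines with arbitrary prescribed tangencies to
a hypersurface. The purpose of this note is to give a simpler proof of their theorem.

Little equivariant cohomology is needed. We use only that a transversal zero locus
represents the Euler class, and that classes can be pushed forward along proper maps.

\subsection{Pl\"ucker numbers}

Throughout, $\lambda=(\lambda_1\ge\dots\ge\lambda_k)$ is a nonempty partition whose
parts are at least $2$, and $d\ge|\lambda|=\sum\lambda_i$. If $e_m$ is the number of
parts equal to $m$, we put
\[
 \aut(\lambda)=\prod_m e_m!,\qquad
 \tilde\lambda=(\lambda_1-1,\dots,\lambda_k-1),\qquad
 r=|\tilde\lambda|=|\lambda|-k .
\]
Write $\Pol^d(W)$ for the space of forms of degree $d$ on a complex vector space $W$.
A nonzero binary form has \emph{type $\lambda$} if it has exactly $k$ multiple roots,
and their multiplicities are $\lambda_1,\dots,\lambda_k$. Given $f\in\Pol^d(\C^n)$, a
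line $\PP(W)\subset\PP(\C^n)$ is a \emph{$\lambda$-line} of the hypersurface $f=0$ if
$f|_W$ has type $\lambda$.

\begin{definition}[\cite{FJ}]
Let $0\le j\le r/2$, and put $i=r-2j$ and $n=r-j+2$. Choose in $\PP(\C^n)$ a generic
hypersurface of degree $d$ and a generic projective subspace of codimension $i+1$. The
\emph{Pl\"ucker number} $\Pl_{\lambda;i}(d)$ counts the $\lambda$-lines of the
hypersurface that meet the subspace.
\end{definition}

Thus $\Pl_{3;0}(d)$ and $\Pl_{2,2;0}(d)$ count the flexes and the bitangents of a
plane curve.

\subsection{Results and structure of the paper}

The Schur polynomials and the complete symmetric polynomials in two variables $a,b$ are
\begin{equation}\label{eq:schur}
 s_{u,v}=\frac{a^vb^{u+1}-a^{u+1}b^v}{b-a}\quad(u\ge v\ge0),\qquad h_u=s_u=s_{u,0}.
\end{equation}
The Kostka numbers are the coefficients in the expansion
\begin{equation}\label{eq:kostka}
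 h_{\tilde\lambda}:=\prod_{i=1}^k\frac{b^{\lambda_i}-a^{\lambda_i}}{b-a}
 =\sum_{0\le j\le r/2}K_{(r-j,j),\tilde\lambda}\,s_{r-j,j}.
\end{equation}
Here is the result that we reprove.

\begin{theorem}[{Feh\'er--Juh\'asz \cite[Thms.~4.3, 4.6 and 6.1]{FJ}}]\label{thm:main}
For each $0\le j\le r/2$ there is a unique polynomial in $\Q[d]$ that agrees with
$\Pl_{\lambda;r-2j}(d)$ at every integer $d\ge|\lambda|$. Its degree is at most
$|\lambda|$, and its coefficient of $d^{|\lambda|}$ is
$K_{(r-j,j),\tilde\lambda}/\aut(\lambda)$.
\end{theorem}

As in \cite{FJ}, we view the Pl\"ucker numbers as the Schur coefficients of the
equivariant class of the variety of binary forms of type $\lambda$. In
Section~\ref{sec:coh} we state a closed formula for this class
(Theorem~\ref{thm:formula}) and relate it to earlier work. Up to an explicit scalar
factor, the class is obtained from $h_{\tilde\lambda}$ by replacing each monomial
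$a^pb^q$ with the class of the linear space of forms divisible by $x^py^q$.

The formula is proved in Section~\ref{sec:proof}. Theorem~\ref{thm:main} follows from
it by inspection at the start of Section~\ref{sec:poly}. Together with the standard
transversality argument in Appendix~\ref{sec:trans}, this is the whole proof.

The remaining parts show that nothing is lost by the shortcut. In
Section~\ref{sec:degrees} we recover the exact degree and the leading coefficient of
every Pl\"ucker number, found by Juh\'asz \cite{J}. In Section~\ref{sec:compare} we
recover the recursion on which both \cite{FJ} and \cite{J} rest.

\section{Cohomology classes of coincident root strata}\label{sec:coh}

\subsection{Pl\"ucker numbers as Schur coefficients}

The \emph{coincident root stratum} $Y_\lambda(d)\subset\Pol^d(\C^2)$ is the set of
forms of type $\lambda$. Its closure is a $\GL(2)$-invariant subvariety of codimension
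$r$ (see Lemma~\ref{lem:cover}), so it has an equivariant class
\[
 \cY{\lambda}{d}\in H^*_{\GL(2)}\big(\Pol^d(\C^2)\big)=\Z[a,b]^{S_2},
\]
homogeneous of degree $r$. Here $a$ and $b$ are the Chern roots of the dual of the
standard representation. The following translation is the one used in
\cite[Prop.~2.5]{FJ}. We prove it in Appendix~\ref{sec:trans}.

\begin{proposition}\label{prop:schur}
The coefficient of $s_{r-j,j}$ in $\cY{\lambda}{d}$ is $\Pl_{\lambda;r-2j}(d)$.
\end{proposition}

\subsection{A closed formula for $\cY{\lambda}{d}$}

Let $\Phi_d$ be the $\Z$-linear map on $\Z[a,b]$ given on monomials by
\begin{equation}\label{eq:Phi}
 \Phi_d(a^pb^q)=\prod_{i=0}^{p-1}\big((d-i)a+ib\big)\,
                \prod_{i=0}^{q-1}\big(ia+(d-i)b\big).
\end{equation}

\begin{theorem}\label{thm:formula}
For every $d\ge|\lambda|$ we have
\[
 \cY{\lambda}{d}=\frac{(d-r)(d-r-1)\cdots(d-|\lambda|+1)}{\aut(\lambda)}\;
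 \Phi_d\big(h_{\tilde\lambda}\big).
\]
\end{theorem}

\begin{example}
We have $\Phi_d(ab)=d^2s_{1,1}$ and
\[
 \Phi_d(h_2)=da\big((d-1)a+b\big)+d^2ab+db\big(a+(d-1)b\big)=d(d-1)s_2+3d\,s_{1,1}.
\]
Since $h_1^2=h_2+ab$, the theorem gives
\begin{align*}
 \cY{3}{d}&=(d-2)\big(d(d-1)s_2+3d\,s_{1,1}\big),\\
 \cY{2,2}{d}&=\tfrac12(d-2)(d-3)\big(d(d-1)s_2+d(d+3)s_{1,1}\big).
\end{align*}
The coefficients of $s_{1,1}$ are Pl\"ucker's numbers of flexes and bitangents.
\end{example}

\subsection{Earlier formulas}\label{sec:early}

The classes $\cY{\lambda}{d}$ were first computed by Feh\'er, N\'emethi and Rim\'anyi
\cite{FNR}. We refer to \cite[\S2.4]{FJ} for the work of Kirwan, Le Barz, Colley and
K\H{o}m\H{u}ves. It is also reported there that an unpublished generating function of
Kazarian, obtained from multisingularity theory, already shows the polynomial
dependence on $d$. The proof in \cite{FJ} is discussed in Section~\ref{sec:compare}.

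The formula closest to ours is due to Spink and Tseng \cite{ST}. They expand the
product $\prod(z^{\mu_i}-1)$, taken over the multiplicities $\mu_i$ of \emph{all} the
roots, replace each power of $z$ by a product of weights, and divide by a power of the
difference of the Chern roots. By cancelling factors $z-1$ they also express every
class through strata with at most two multiple roots. The idea of encoding a stratum
by such a product is theirs, and our identity \eqref{eq:alternating} is a variant of
their formula. In theirs, however, the number of terms and the number of factors in
each term grow with $d$. We avoid this by leaving the simple roots unmarked, and we
remove the denominator by Lemma~\ref{lem:Phi}.

Marking only the multiple roots is classical in problems of de Jonqui\`eres type; see
Vainsencher \cite{V}. Recently Rajan \cite{R} used it to find universal formulas for
families of curves of any genus, and polynomiality in $d$ can be deduced from their
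genus zero case. That approach constructs a bundle of weighted principal parts,
filters it to express its Chern classes through diagonals, and pushes the resulting
monomials forward by a rule involving multigraphs. We use the same covering space, but
we never compute its class, so none of these three steps is needed.

Finally, our relation \eqref{eq:fibres} is an elementary case of torus localization
\cite{AB}. We verify it directly.

\section{Proof of the closed formula}\label{sec:proof}

\subsection{Conventions}

We work equivariantly for the diagonal torus $\T\subset\GL(2)$. This loses nothing,
since for a vector space restriction to $\T$ is the inclusion
$\Z[a,b]^{S_2}\subset\Z[a,b]$. We use two standard properties of equivariant classes
in smooth varieties; see \cite{AF} or \cite{EG}.
\begin{enumerate}
\item[(A)] If an equivariant section of a sum of equivariant line bundles is
transversal to the zero section, then the class of its zero locus is the product of
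their first Chern classes.
\item[(B)] A proper equivariant map $\pi$ has a $\Z[a,b]$-linear pushforward $\pi_!$.
If $Z$ is an irreducible closed invariant subvariety and $Z\to\pi(Z)$ is generically
$N$-to-$1$, then $\pi_![Z]=N[\pi(Z)]$.
\end{enumerate}

Let $y$ and $x$ be the coordinates on $\C^2$, named so that their weights as elements
of $\Pol^1(\C^2)$ are $a$ and $b$ respectively. Let $p+q\le d$. A form of degree $d$
is divisible by $x^py^q$ exactly if it contains none of the monomials $x^iy^{d-i}$
with $i<p$ and $x^{d-i}y^i$ with $i<q$. These $p+q$ monomials are distinct, and their
weights are the factors in \eqref{eq:Phi}. So (A) gives
\begin{equation}\label{eq:subspace}
 \big[x^py^q\Pol^{d-p-q}(\C^2)\subset\Pol^d(\C^2)\big]=\Phi_d(a^pb^q).
\end{equation}
We need one algebraic property of $\Phi_d$.

\begin{lemma}\label{lem:Phi}
If $g\in\Z[a,b]$ is homogeneous of degree $t$, then
\[ \Phi_d\big((b-a)g\big)=(d-t)(b-a)\,\Phi_d(g). \]
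\end{lemma}

\begin{proof}
We may assume that $g=a^pb^q$. Then $\Phi_d(bg)$ and $\Phi_d(ag)$ are the products of
$\Phi_d(g)$ with $qa+(d-q)b$ and $(d-p)a+pb$ respectively. The difference of these
two factors is $(d-p-q)(b-a)$.
\end{proof}

\subsection{The covering space}

Let $\PP^1=\PP\big(\Pol^1(\C^2)\big)$, and consider
\[
 E=\big\{(\langle l_1\rangle,\dots,\langle l_k\rangle,f)\in(\PP^1)^k\times\Pol^d(\C^2):
 \ l_1^{\lambda_1}\cdots l_k^{\lambda_k}\text{ divides }f\big\}.
\]
Multiplication by a nonzero form is injective, so $E$ is a subbundle of rank
$d-|\lambda|+1$ of the trivial bundle over $(\PP^1)^k$. In particular $E$ is smooth
and irreducible of dimension $d+1-r$, and the equivariant projection
$\pi:E\to\Pol^d(\C^2)$ is proper.

\begin{lemma}\label{lem:cover}
The map $\pi$ is generically $\aut(\lambda)$-to-$1$ onto $\overline Y_\lambda(d)$.
Hence $\overline Y_\lambda(d)$ has codimension $r$, and
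$\pi_!1=\aut(\lambda)\cY{\lambda}{d}$.
\end{lemma}

\begin{proof}
Write $f=g\prod l_i^{\lambda_i}$ on $E$. The stratum $Y_\lambda(d)$ is the image of
the dense open set where $g\,l_1\cdots l_k$ is nonzero and has only simple roots. As
$\pi$ is proper, $\pi(E)=\overline Y_\lambda(d)$.

Suppose that $f$ has type $\lambda$ and is divisible by $\prod l_i^{\lambda_i}$.
Since $\lambda_i\ge2$, each $l_i$ is a multiple factor of $f$. The multiple factors of
$f$ have total degree $|\lambda|$, so $\prod l_i^{\lambda_i}$ exhausts them. Thus
$l_1,\dots,l_k$ are the $k$ distinct multiple factors, listed so that $l_i$ has
multiplicity $\lambda_i$. There are $\aut(\lambda)$ such lists. The last claim follows
from (B).
\end{proof}

\subsection{The pushforward}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The point $\langle y\rangle\in\PP^1$ is the zero locus of the tautological map
$\mathcal O(-1)\to\Pol^1(\C^2)/\langle y\rangle$. By (A) its class is
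$c_1(\mathcal O(1))+b$. In the same way the class of $\langle x\rangle$ is
$c_1(\mathcal O(1))+a$. Therefore
\[ b-a=[\langle y\rangle]-[\langle x\rangle]\qquad\text{in }H^*_\T(\PP^1). \]
Pull this relation back to $E$ from each of the $k$ factors and multiply. By (A) we
get
\begin{equation}\label{eq:fibres}
 (b-a)^k=\sum_{I\subset\{1,\dots,k\}}(-1)^{|I|}\,[E_I]\qquad\text{in }H^*_\T(E),
\end{equation}
where $E_I$ is the fibre of $E$ over the point with $l_i=x$ for $i\in I$ and $l_i=y$
for $i\notin I$.

The map $\pi$ sends $E_I$ isomorphically onto $x^py^q\Pol^{d-|\lambda|}(\C^2)$, where
$p=\sum_{i\in I}\lambda_i$ and $q=\sum_{i\notin I}\lambda_i$. So
$\pi_![E_I]=\Phi_d(a^pb^q)$ by \eqref{eq:subspace}. Applying $\pi_!$ to
\eqref{eq:fibres} and using Lemma~\ref{lem:cover}, we obtain
\begin{equation}\label{eq:alternating}
 \aut(\lambda)\,(b-a)^k\cY{\lambda}{d}
 =\Phi_d\Big(\prod_{i=1}^k\big(b^{\lambda_i}-a^{\lambda_i}\big)\Big).
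\end{equation}
The product on the right is $(b-a)^kh_{\tilde\lambda}$, and $h_{\tilde\lambda}$ has
degree $r$. By Lemma~\ref{lem:Phi}, used $k$ times, the right-hand side equals
\[ (d-r)(d-r-1)\cdots(d-r-k+1)\,(b-a)^k\,\Phi_d(h_{\tilde\lambda}). \]
Now cancel $(b-a)^k$ in $\Z[a,b]$.
\end{proof}

\section{Polynomiality and leading terms}\label{sec:poly}

\subsection{The leading term of $\cY{\lambda}{d}$}

\begin{theorem}[{\cite[Thms.~4.1, 4.5 and 4.6]{FJ}}]\label{thm:poly}
For $d\ge|\lambda|$ the class $\cY{\lambda}{d}$ is given by a polynomial in
$\Q[a,b]^{S_2}[d]$. This polynomial has degree $|\lambda|$ in $d$, and its leading
term is $h_{\tilde\lambda}\,d^{|\lambda|}/\aut(\lambda)$.
\end{theorem}

\begin{proof}
Rewrite \eqref{eq:Phi} as
\begin{equation}\label{eq:Phi2}
 \Phi_d(a^pb^q)=\prod_{i=0}^{p-1}\big(da+i(b-a)\big)\,
                \prod_{i=0}^{q-1}\big(db+i(a-b)\big).
\end{equation}
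This is a polynomial in $d$ with leading term $a^pb^q\,d^{p+q}$, and $\Phi_d$ commutes
with the exchange of $a$ and $b$. Hence $\Phi_d(h_{\tilde\lambda})$ lies in
$\Z[a,b]^{S_2}[d]$ and has leading term $h_{\tilde\lambda}\,d^{r}$. The numerator of
the scalar factor in Theorem~\ref{thm:formula} is monic of degree $k=|\lambda|-r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the coefficient of $s_{r-j,j}$ in Theorem~\ref{thm:poly}, and use
Proposition~\ref{prop:schur} and \eqref{eq:kostka}. The polynomial is unique because
infinitely many of its values are prescribed.
\end{proof}

\subsection{$\Pl_{\lambda;r}$ and the exact degrees}\label{sec:degrees}

\begin{corollary}[{\cite[Thm.~4.7]{FJ}}]
We have $\Pl_{\lambda;r}(d)=d(d-1)\cdots(d-|\lambda|+1)/\aut(\lambda)$.
\end{corollary}

\begin{proof}
The coefficient of $s_r$ is extracted by setting $a=0$ and $b=1$. This kills
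$\Phi_d(a^pb^q)$ for $p>0$, and turns $\Phi_d(b^r)$ into $d(d-1)\cdots(d-r+1)$. Since
$b^r$ has coefficient $1$ in $h_{\tilde\lambda}$, Theorem~\ref{thm:formula} gives the
claim.
\end{proof}

The degrees in the next theorem were announced in \cite[Thm.~4.8]{FJ}. The theorem is
the main result of \cite{J}, where it is proved by a detailed analysis of the
recursion. We write $\sigma_u$ for the $u$-th elementary symmetric polynomial.

\begin{theorem}[Juh\'asz]\label{thm:degrees}
Let $\theta=r-\lambda_1+1$ and $0\le j\le r/2$. The leading term of
$\aut(\lambda)\Pl_{\lambda;r-2j}(d)$ is
\[
 \begin{cases}
  K_{(r-j,j),\tilde\lambda}\;d^{|\lambda|}&\text{if }j\le\theta,\\[2pt]
  \sigma_{j-\theta}(1,2,\dots,\lambda_1-1)\;d^{|\lambda|-(j-\theta)}&\text{if }j>\theta.
 \end{cases}
\]
\end{theorem}

\begin{proof}
A Kostka number $K_{\mu,\nu}$ is nonzero exactly if $\mu$ dominates $\nu$
\cite[\S2.2]{F}. In our case this means $j\le\theta$, so the first case follows from
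Theorem~\ref{thm:main}.

Suppose that $u=j-\theta>0$, and put $G=(b-a)h_{\tilde\lambda}$. By
Theorem~\ref{thm:formula} and Lemma~\ref{lem:Phi},
\[
 \aut(\lambda)\,(b-a)\cY{\lambda}{d}=\Phi_d(G)\prod_{t=r+1}^{|\lambda|-1}(d-t).
\]
By \eqref{eq:schur} and Proposition~\ref{prop:schur}, the coefficient of
$a^jb^{r+1-j}$ on the left is $\aut(\lambda)\Pl_{\lambda;r-2j}(d)$.

Let $p+q=r+1$ and expand \eqref{eq:Phi2}. Compared with the leading term, each factor
from which we do not take the term containing $d$ changes the exponent of $a$ by at
most one. So the coefficient of $a^jb^{r+1-j}$ in $\Phi_d(a^pb^q)$ has degree at most
$r+1-|j-p|$ in $d$.

Now $G=(b^{\lambda_1}-a^{\lambda_1})\prod_{i\ge2}h_{\lambda_i-1}$, and the last product
has degree $\theta$. So every monomial $a^pb^q$ of $G$ has $p\le\theta$ or
$p\ge\lambda_1$. In the latter case $p-j\ge r+1-\theta-j>u$, because $2j\le r$. Hence
$|j-p|>u$ for all monomials of $G$ except $a^\theta b^{\lambda_1}$, which occurs with
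coefficient $1$. To get the term $d^{r+1-u}a^jb^{r+1-j}$ of
$\Phi_d(a^\theta b^{\lambda_1})$, we must take $ia$ from $u$ factors of the second
product in \eqref{eq:Phi2}, and the term containing $d$ from all other factors. Its
coefficient is therefore $\sigma_u(1,\dots,\lambda_1-1)$, which is positive since
$u\le r-\theta=\lambda_1-1$. Finally, the product over $t$ is monic of degree
$|\lambda|-r-1$.
\end{proof}

\section{Comparison with the recursive method}\label{sec:compare}

For a polynomial $\alpha(a,b)$ and $\kappa\in\Q$ put
\[
 \alpha_\kappa=\alpha(a+\kappa a,\,b+\kappa a),\qquad
 \partial\alpha=\frac{\alpha(a,b)-\alpha(b,a)}{b-a}.
\]
The recursion of \cite{FJ} amounts to splitting off one factor of the product in
\eqref{eq:alternating}.

\begin{theorem}[{\cite[Thm.~2.7]{FJ}}]\label{thm:recursion}
Let $\lambda'$ be obtained from $\lambda$ by deleting a part $m$, and let $d'=d-m$.
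Then
\[
 \cY{\lambda}{d}=\frac1{e_m}\,\partial\Big(\cY{\lambda'}{d'}_{m/d'}\,
 \prod_{i=0}^{m-1}\big(ia+(d-i)b\big)\Big).
\]
If $\lambda'$ is empty, which is the only case where $d'$ can vanish, the first factor
is read as $1$.
\end{theorem}

\begin{proof}
Let $\alpha$ be the argument of $\partial$, and let
$P=\prod_i(b^{\lambda'_i}-a^{\lambda'_i})$. We claim that
\begin{equation}\label{eq:half}
 \aut(\lambda')\,(b-a)^{k-1}\alpha(a,b)=\Phi_d(b^mP).
\end{equation}
For empty $\lambda'$ this is the definition of $\Phi_d(b^m)$. Otherwise, the
substitution with $\kappa=m/d'$ fixes $b-a$ and adds $ma$ to each linear factor of
$\Phi_{d'}(a^pb^q)$. The factors become $(d-i)a+ib$ for $0\le i<p$, and $ia+(d-i)b$
for $m\le i<m+q$. Thus $\Phi_{d'}(g)_{m/d'}\,\Phi_d(b^m)=\Phi_d(b^mg)$ for all $g$,
and \eqref{eq:half} follows from \eqref{eq:alternating} for $\lambda'$ and $d'$.

Exchanging $a$ and $b$ multiplies both $(b-a)^{k-1}$ and $P$ by $(-1)^{k-1}$, so
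\[ \aut(\lambda')\,(b-a)^{k-1}\alpha(b,a)=\Phi_d(a^mP). \]
Subtracting this from \eqref{eq:half} and comparing with \eqref{eq:alternating}, we get
$\aut(\lambda')\,\partial\alpha=\aut(\lambda)\cY{\lambda}{d}$. It remains to note that
$\aut(\lambda)=e_m\aut(\lambda')$.
\end{proof}

\begin{remark}
In \cite{FJ} the roots are marked one at a time. The covering space is then a family
of smaller strata twisted by a line bundle, and it is singular in general. Its class is
found from a theorem on twisting invariant cones, and is pushed forward by the
integration formula of localization. The twist introduces the denominator $d'$, so the
induction gives at first only a rational function of $d$. A separate arithmetic lemma
on integer-valued rational functions is needed to see that it is a polynomial. In
Section~\ref{sec:proof} the only classes computed are those of two points and of
linear subspaces, and $d$ never enters a denominator.
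\end{remark}

\appendix
\section{Transversality}\label{sec:trans}

We use Kleiman's theorem \cite{K} in the following form. Let a connected complex
algebraic group act transitively on a variety, and let $A$ and $B$ be smooth locally
closed subvarieties. Then a generic translate of $A$ meets $B$ transversally. In
particular it misses $B$ if the dimension of $A$ is less than the codimension of $B$.

\begin{proof}[Proof of Proposition~\ref{prop:schur}]
Put $i=r-2j$ and $n=r-j+2$, so that $\Gr_2(\C^n)$ has dimension $r+i$. The lines
meeting a fixed projective subspace $\Lambda$ of codimension $i+1$ form a Schubert
variety $\Omega$ of dimension $r$. Its class is $s_i$, where $a$ and $b$ now stand for
the Chern roots of the dual of the tautological bundle $S$.

Let $V$ be the total space of $\Pol^d(S)$. Its points are the pairs $(W,g)$ with
$g\in\Pol^d(W)$, and we regard $\Omega$ as lying in the zero section. Let
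$\mathcal Y\subset V$ be the constructible set where $g$ has type $\lambda$. Its
closure $\overline{\mathcal Y}$ is the bundle with fibre $\overline Y_\lambda(d)$
associated to $S$. By the defining property of equivariant classes, its class in
$H^*(V)=H^*(\Gr_2(\C^n))$ is $\cY{\lambda}{d}$.

The connected group $\Pol^d(\C^n)\rtimes\GL(n)$ acts on $V$, with $f\in\Pol^d(\C^n)$
acting by $(W,g)\mapsto(W,g+f|_W)$. The action is transitive, since every form on $W$
extends to $\C^n$. The translate of $\Omega$ by $(f,\gamma)$ is
\[ \Omega'=\{(W,f|_W):W\in\gamma\Omega\}, \]
so $\Omega'\cap\mathcal Y$ is the set of $\lambda$-lines of $f=0$ that meet
$\gamma\Lambda$. Stratify $\Omega$ and $\overline{\mathcal Y}$ into smooth pieces, with
the open piece of $\overline{\mathcal Y}$ contained in $\mathcal Y$. By Kleiman's
theorem, for generic $(f,\gamma)$ only the open pieces of $\Omega'$ and
$\overline{\mathcal Y}$ meet, and they do so transversally. The compact cycle $\Omega'$
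is homologous to $\Omega$, hence
\[
 \Pl_{\lambda;i}(d)=\int_{\Gr_2(\C^n)}\cY{\lambda}{d}\cdot s_i .
\]
On $\Gr_2(\C^n)$ the class $s_{u,v}$ vanishes for $u>n-2$, and the remaining ones form
a basis in which $s_{u,v}$ is dual to $s_{n-2-v,n-2-u}$ \cite[\S9.4]{F}. So the
integral is the coefficient of $s_{n-2,n-2-i}=s_{r-j,j}$.
\end{proof}

\begin{thebibliography}{FNR06}

\bibitem[AF24]{AF}
D.~Anderson and W.~Fulton, \emph{Equivariant Cohomology in Algebraic Geometry},
Cambridge University Press, 2024.

\bibitem[AB84]{AB}
M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology},
Topology \textbf{23} (1984), 1--28.

\bibitem[EG98]{EG}
D.~Edidin and W.~Graham, \emph{Equivariant intersection theory},
Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[FJ23]{FJ}
L.~M. Feh\'er and A.~P. Juh\'asz, \emph{Pl\"ucker formulas using equivariant
cohomology of coincident root strata}, arXiv:2312.06430.

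\bibitem[FNR06]{FNR}
L.~M. Feh\'er, A.~N\'emethi and R.~Rim\'anyi, \emph{Coincident root loci of binary
forms}, Michigan Math. J. \textbf{54} (2006), 375--392.

\bibitem[Ful97]{F}
W.~Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem[Juh24]{J}
A.~P. Juh\'asz, \emph{Leading terms of generalized Pl\"ucker formulas},
arXiv:2404.18859.

\bibitem[Kle74]{K}
S.~L. Kleiman, \emph{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[Raj26]{R}
S.~Rajan, \emph{Universal formulas for de Jonqui\`eres loci and equivariant contact
problems}, arXiv:2609.30892.

\bibitem[ST18]{ST}
H.~Spink and D.~Tseng, \emph{$PGL_2$-equivariant strata of point configurations in
$\mathbb{P}^1$}, arXiv:1808.05719.

\bibitem[Vai81]{V}
I.~Vainsencher, \emph{Counting divisors with prescribed singularities},
Trans. Amer. Math. Soc. \textbf{267} (1981), 399--422.

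\end{thebibliography}
\end{document}
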